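\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bu}{\bar{u}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Optimal stability of Bayesian data assimilation]
{Optimal stability of Bayesian data assimilation for PDEs with ill-posed forward problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
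Lanthaler, Mishra and Weber proved that the Bayesian filter of an evolution equation is a locally Lipschitz function of the measurements, however unstable the forward problem may be. Their constant is exponential in the number $n$ of scalar measurements. We determine the optimal order of this constant. For arbitrary data, we express it through the evidence and the tail of the prior. For data generated by the model, and for a class of noise laws containing the Gaussian, we show that it is of order $\sqrt n/\log n$ for priors of bounded support and $\sqrt{n/\log n}$ for sub-Gaussian priors, against perturbations of any size and direction. The bounds hold for every measurable, linearly bounded solution operator, and hence for the Navier--Stokes equations uniformly in viscosity and resolution. An explicit planar system attains them, including the logarithms.
\end{abstract}

\maketitle

\section{Introduction}

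Data assimilation estimates the state of a time-dependent PDE from noisy measurements. In the Bayesian approach, the initial datum $\bu$ is drawn from a prior, and the estimate at time $t$ is the conditional law $\nu_t^y$ of the solution $\cS_t(\bu)$ given the measurements made so far. For the equations of fluid dynamics, the map $\bu\mapsto\cS_t(\bu)$ may amplify errors exponentially in time, or may not be known to be continuous. It is then important to know how sensitive the \emph{filtering distribution} $\nu_t^y$ is to errors in the data $y$.

Building on the well-posedness theory of Bayesian inverse problems \cite{Stuart,Latz,Sprungk}, Lanthaler, Mishra and Weber \cite[Theorem 3.8]{LMW} proved that
\begin{equation}\label{eq:LMW}
W_1(\nu_t^y,\nu_t^{y'})\le C\,|y-y'|\qquad\text{for } |y|,|y'|\le R,
\end{equation}
where $C$ does not involve any modulus of continuity of $\cS_t$. Their constant contains a factor $\exp(2R^2)$, see \cite[Lemma 4.3]{LMW}. The noise alone makes $R^2$ of the order of the number $n$ of scalar measurements. If measurements arrive at a fixed rate, \eqref{eq:LMW} therefore deteriorates exponentially in time, just like the forward estimate that it was meant to avoid.

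The same loss occurs in the other general stability estimates known to us. Those of Sprungk \cite{Sprungk}, Garbuno-Inigo et al.\ \cite{GHHH}, Cvetkovi\'c and Lie \cite{CL}, and Wang and Gorodetsky \cite{WG} divide by the evidence, which is exponentially small in $n$ at typical data. For perturbations of the misfit and the prior, \cite{CL} also gives lower bounds involving the inverse evidence. Dolera and Mainini \cite{DM} bound the Lipschitz constant by the supremum of the derivative of the posterior density in $y$. Their explicit bounds for exponential models rest on Poincar\'e inequalities and convexity, which are not available for a merely measurable $\cS_t$.

How fast, then, must the constant in \eqref{eq:LMW} grow, and can it be independent of $n$? We answer both questions.
\begin{itemize}
\item For arbitrary data, we prove \eqref{eq:LMW} under weaker hypotheses than \cite{LMW}, with an explicit constant. For Gaussian noise it is optimal within a factor $13$ for every non-atomic prior, and it is linear in $R$ for priors of bounded support.
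\item Our main result concerns data $Y$ generated by the model, with Gaussian or more generally log-smooth noise. For priors with tails $\exp(-r^\alpha)$, $2\le\alpha\le\infty$, inequality \eqref{eq:LMW} holds at $y=Y$, for \emph{all} $y'$, with a constant of order $\sqrt n\,(\log n)^{1/\alpha-1}$. This order is optimal for every $\alpha$. In particular, no bound independent of $n$ exists.
\item We also find the optimal orders for the supremum over time, for infinitesimal perturbations, and for a single quantity of interest. They are $n^{1/2}$, $n^{3/8}$ and $n^{1/4}$, in the norms specified below.
\end{itemize}

Several ingredients have precedents. Differentiating the posterior along a segment is standard, see \cite{DM}. Logarithmic bounds for the score of a Gaussian mixture in terms of its density appear in Jiang and Zhang \cite{JZ}. Our key covariance estimate uses the integrated Bochner identity, familiar from the study of Fisher information along the heat flow \cite{Villani}. That estimate is analogous to overlap concentration bounds for disordered systems, such as Chatterjee's \cite{Chatterjee}. The lower bounds use Shannon's random coding \cite{Shannon}, with weights suggested by the Poisson functional representation of Li and El Gamal \cite{LEG}.

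\subsection{Organization}
Section \ref{sec:setting} fixes the setting. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:derivation}. Section \ref{sec:discussion} discusses their scope, and the appendix contains the Bochner identity.

\section{Mathematical setting and notation}\label{sec:setting}

Throughout, $C,c>0$ denote absolute constants, which may differ between occurrences.

\subsection{Bayesian data assimilation}
Let $X$ be a separable Banach space, and let $\mu$ be a prior on $X$ with finite first moment. The solution operator is a Borel map $\cS:[0,T]\times X\to X$ with
\[
\|\cS_t(\bu)\|\le B\|\bu\|.
\]
At times $0<t_1<\dots<t_N\le T$ we observe
\[
Y_j=\cL_j(\bu)+\eta_j\in\R^d,\qquad \cL_j=\cG_j\circ\cS,
\]
where $\cG_j$ is a functional of the trajectory. We assume only that $\cL_j$ is Borel. The $\eta_j$ are i.i.d.\ with density $\rho$, and independent of $\bu\sim\mu$. Put $n=Nd$ and $\cL=(\cL_1,\dots,\cL_N)$. We choose coordinates in which the weighted norm $|\cdot|_\Gamma$ of \cite{LMW} is the Euclidean norm $|\cdot|$.

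For $x\in\R^n$ and $0\le k\le N$, let $\varrho_k(x)=\prod_{j\le k}(\rho(x_j)/\max\rho)$. The evidence and the posterior after $k$ measurements are
\[
Z_k(y)=\int\varrho_k(y-\cL)\,d\mu,\qquad
d\mu_k^y=\frac{\varrho_k(y-\cL)}{Z_k(y)}\,d\mu .
\]
We write $Z=Z_N$, so that $Z\le Z_k\le1$. For standard Gaussian noise, Young's convolution inequality gives $\E Z(Y)\le2^{-n/2}$. The filtering distribution is $\nu_t^y=\cS_{t,\#}\mu_k^y$, where $k$ is the number of $t_j\le t$.

\subsubsection{Assumptions on the noise}
We always assume that $\rho$ is positive and Lipschitz, so that it attains its maximum. We fix a concave non-decreasing function $\omega:(0,1]\to(0,\infty)$ with
\begin{equation}\label{eq:omega}
|\nabla\varrho_N|\le\omega(\varrho_N)\quad\text{a.e.}
\end{equation}
The constant function $\omega=\sqrt N\,\mathrm{Lip}(\rho)/\max\rho$ is always admissible. Every noise law allowed in \cite{LMW} is thus covered.

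We call the noise \emph{log-smooth} if
\[
\rho=\rho(0)e^{-V},\qquad V\in C^2(\R^d),\qquad V\ge0,\qquad \|\nabla^2V\|_{\mathrm{op}}\le1 .
\]
Gaussian, Student and logistic laws are log-smooth after an affine change of coordinates. The function $V_k(x)=\sum_{j\le k}V(x_j)$ satisfies the same Hessian bound. Taylor's formula at $0$, and the inequality $V_k(x-\nabla V_k(x))\ge0$, give
\begin{equation}\label{eq:V}
V_k(x)\le\tfrac12|x|^2,\qquad |\nabla V_k|^2\le2V_k .
\end{equation}
For log-smooth noise we may therefore take
\begin{equation}\label{eq:omega2}
\omega(s)=s\sqrt{1+2\log(1/s)}.
\end{equation}
Indeed, with $l=1+2\log(1/s)$, the derivative $\omega'=l^{1/2}-l^{-1/2}$ is non-negative and decreasing in $s$.

\subsubsection{Tails of the prior}
For $z\in(0,1]$, the mean of $\|\bu\|$ over its upper tail of probability $z$ is
\[
Q(z)=\sup\Big\{\int\|\bu\|\,\psi\,d\mu\;:\;0\le\psi\le\frac1z,\ \int\psi\,d\mu\le1\Big\}
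\le\frac1z\int\|\bu\|\,d\mu .
\]
For $\alpha\in[2,\infty]$ and $M>0$ we consider the condition
\begin{equation}\label{eq:P}
\int\exp\big((\|\bu\|/M)^\alpha\big)\,d\mu\le2. \tag{$\mathrm P_\alpha$}
\end{equation}
For $\alpha=\infty$ it means $\|\bu\|\le M$ a.s., and we set $1/\alpha=0$. Every Gaussian prior satisfies $(\mathrm P_2)$ for some $M$, by Fernique's theorem. By Jensen's inequality, \eqref{eq:P} implies $Q(z)\le M(\log(2/z))^{1/\alpha}$.

\subsection{Measures of sensitivity}
The distance $W_1(\nu,\nu')$ is the supremum of $\int\Phi\,d(\nu-\nu')$ over $1$-Lipschitz $\Phi$ with $\Phi(0)=0$. Hence
\begin{equation}\label{eq:W1}
W_1(\nu_t^y,\nu_t^{y'})\le B\int\|\bu\|\,d\big|\mu_k^y-\mu_k^{y'}\big|.
\end{equation}
As in \cite{LMW}, we put $d_T(\nu,\nu')=\int_0^TW_1(\nu_t,\nu_t')\,dt$. The \emph{Lipschitz constant} and the \emph{slope} of the filter at $y$ are
\[
K_t(y)=\sup_{y'\ne y}\frac{W_1(\nu_t^y,\nu_t^{y'})}{|y-y'|},\qquad
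\Lambda_t(y)=\limsup_{y'\to y}\frac{W_1(\nu_t^y,\nu_t^{y'})}{|y-y'|}.
\]
The supremum ranges over all of $\R^n$. The perturbation may thus be arbitrarily large, and may be chosen after seeing $y$.

\section{Main results}\label{sec:main}

\subsection{Stability for arbitrary data}

\begin{theorem}[Arbitrary data]\label{thm:all}
Suppose that $Z\ge z>0$ on the segment from $y$ to $y'$. Then, for all $t\in[0,T]$,
\begin{equation}\label{eq:all}
W_1(\nu_t^y,\nu_t^{y'})\le2B\,\frac{\omega(z)}{z}\,Q(z)\,|y-y'|.
\end{equation}
Suppose in addition that the noise is log-smooth, that \eqref{eq:P} holds, and that $\mu(|\cL|\le R_0)\ge\frac12$. Then, for $|y|,|y'|\le R$,
\begin{equation}\label{eq:poly}
W_1(\nu_t^y,\nu_t^{y'})\le2BM\,(R+R_0+2)^{1+2/\alpha}\,|y-y'|.
\end{equation}
\end{theorem}

Since $Z$ is continuous and positive, \eqref{eq:all} implies \eqref{eq:LMW}. It needs neither the Gaussian lower bound on $\rho$ nor the second moment of $\cL$ used in \cite{LMW}. The next proposition shows that the constant is sharp. It also explains the two hypotheses of our main theorem.

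\begin{proposition}[Optimality and necessity]\label{prop:sharp}
Let $N=d=1$ and $t\ge t_1$.
\begin{enumerate}
\item Let the noise be standard Gaussian, let $\mu$ be any non-atomic prior, and let $z\le\frac12$. There are $\cS$ with $B=1$ and $\cG_1$ such that, at $y=\sqrt{2\log(1/z)}$, we have $Z(y)>z$ and $\Lambda_t(y)\ge\frac1{13}\cdot2\,\frac{\omega(z)}z\,Q(z)$, with $\omega$ as in \eqref{eq:omega2}.
\item There is a bounded Lipschitz density $\rho\ge c\,e^{-x^2/2}$ with the following property. For every integer $R\ge2$, some model with $B=1$, $\|\bu\|\le1$ and $|\cL|\le2R$ has $Z(R)=e^{-R^2/2}$ and $\Lambda_t(R)\ge\frac14(e^{R^2/2}-2R)$.
\item Let the noise be standard Gaussian and $\cS_t=\mathrm{id}$. If $\mu$ satisfies $(\mathrm P_2)$ for no $M$, then for some $\cG_1$ we have $K_t(y)=\infty$ at every $y$.
\end{enumerate}
\end{proposition}

By (2), a polynomial bound is false in the full noise class of \cite{LMW}, so some regularity of $\log\rho$ is needed. By (3), sub-Gaussian tails are necessary for $K_t$ to be finite for all observables. Both results above are proved in Section \ref{sec:pfall}.

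\subsection{Stability for data generated by the model}
Let $Y=\cL(\bu)+\eta$, with $\bu\sim\mu$. The norms $L^p(\Prob)$ below refer to this randomness.

\begin{theorem}[Optimal stability of the filter]\label{thm:main}
Assume that the noise is log-smooth and that \eqref{eq:P} holds for some $\alpha\in[2,\infty]$. There is an absolute constant $C$ such that
\begin{align}
\sup_{t\in[0,T]}\|K_t(Y)\|_{L^2(\Prob)}&\le CBM\,\frac{\sqrt n}{(\log en)^{1-1/\alpha}},\label{eq:main}\\
\Big\|\sup_{t\in[0,T]}K_t(Y)\Big\|_{L^2(\Prob)}&\le CBM\sqrt n.\label{eq:mainsup}
\end{align}
In particular, $d_T(\nu^Y,\nu^{y'})\le T\bar K\,|Y-y'|$ for all $y'\in\R^n$, where the random variable $\bar K=T^{-1}\int_0^TK_t(Y)\,dt$ obeys the bound in \eqref{eq:main}.
\end{theorem}

These bounds do not depend on the observables, the signal-to-noise ratio or the time horizon. Infinitesimal perturbations have a smaller effect.

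\begin{theorem}[Infinitesimal perturbations]\label{thm:slope}
Assume that the noise is log-smooth and that $\|\bu\|\le M$ a.s. Let $\Phi:X\to\R$ be $1$-Lipschitz, and put $m_t(y)=\int\Phi\,d\nu_t^y$. For every $t\in[0,T]$,
\[
\|\Lambda_t(Y)\|_{L^4(\Prob)}\le4BM\,n^{3/8},\qquad
\|\nabla m_t(Y)\|_{L^2(\Prob)}\le2BM\,n^{1/4}.
\]
\end{theorem}

Both theorems are proved in Section \ref{sec:pfmain}.

\subsection{Matching lower bounds}
Consider the following system on $X=\R^2=\mathbb C$, with $d=1$, $n=N$, $t_j=j$, $T=2N$ and standard Gaussian noise:
\begin{equation}\label{eq:system}
\Psi(re^{\mathrm i\vartheta})=re^{4\mathrm i\vartheta},\qquad
\cS_t=\Psi^{\lfloor t\rfloor},\qquad
\cG_j(u)=\int_{j-1}^j\chi(u(t))\,dt.
\end{equation}
Here $\chi(u)=\max\{-1,\min\{1,2\operatorname{Re}u\}\}$. Thus $B=1$, and the observables are Lipschitz in the sense of \cite{LMW}. We regard $Y$ as the first $N$ terms of an infinite sequence of measurements, and we put $m_t(y)=\int|u|\,d\nu_t^y$.

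\begin{theorem}[Lower bounds]\label{thm:lower}
The following hold for the system \eqref{eq:system}.
\begin{enumerate}
\item Let $\alpha\in[2,\infty]$ and $\delta\in(0,1)$. There is a prior, independent of $N$ and satisfying \eqref{eq:P} with $M\le C$, for which the following has probability at least $1-\delta$. For all sufficiently large $N$ there is $y'\in\R^N$ with
\[
|y'-Y|\le\frac{C\log N}{\sqrt N},\qquad
W_1(\nu_t^Y,\nu_t^{y'})\ge\tfrac12(\log N)^{1/\alpha}\quad\text{for all }t\in[N,2N].
\]
\item For every large $N$ there are a prior supported in $\{|u|\le2\}$ and a time $k_*\le N$ such that
\[
\Prob\Big(\max_{k\le N}|\nabla m_k(Y)|\ge c\sqrt N\Big)\ge\frac13,\qquad
\Prob\Big(|\nabla m_{k_*}(Y)|\ge c\sqrt N\Big)\ge\frac c{\sqrt N}.
\]
\end{enumerate}
\end{theorem}

The proof is in Section \ref{sec:pflower}. Part (1) shows that \eqref{eq:main} and the bound for $d_T$ are optimal for every $\alpha$. Since $K_t\ge\Lambda_t\ge|\nabla m_t|$, part (2) shows that \eqref{eq:mainsup} and both bounds of Theorem \ref{thm:slope} are optimal.

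\begin{example}[Navier--Stokes equations]
By the energy inequality, the upper bounds hold with $B=1$ on $L^2$ for the two-dimensional Navier--Stokes equations, for any Borel selection of Leray--Hopf solutions in three dimensions, and for Galerkin approximations in either dimension. The constants in Theorems \ref{thm:main} and \ref{thm:slope} involve neither the viscosity nor the resolution.

The lower bounds for $\alpha=\infty$ also occur for these equations on the torus, with a prior and a viscosity depending on $N$. For fixed $N$, the proof of Theorem \ref{thm:lower} uses only the law of the pair $(r,\cL)=(|\bu|,\cL(\bu))$, which takes finitely many values in $[1,3]\times\{\pm1\}^N$. Assign to the $i$-th value the datum $re_i$, where $e_i$ is the $L^2$-normalized shear flow proportional to $(\sin(ix_2),0)$. For small viscosity, the solution remains in the segment $[r/2,r]\,e_i$ up to time $T$. These segments are at mutual distance at least $1/\sqrt2$. Hence $r$ and each $\cL_j$ extend from them to $3$-Lipschitz functions on $L^2$. Use these extensions as the test function and, averaged over $[j-1,j]$, as the observables.
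\end{example}

\section{Derivation of the main results}\label{sec:derivation}

We write $F(\bu)=\|\bu\|$. Unless stated otherwise, $t$ is fixed and $k$ is the number of measurements available at time $t$.

\subsection{Stability for arbitrary data}\label{sec:pfall}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Since $\omega$ is continuous, \eqref{eq:omega} bounds the local Lipschitz constant of $\varrho_N$ at every point by $\omega(\varrho_N)$. Setting $x_j$ equal to a maximizer of $\rho$ for $j>k$ gives the same bound for $\varrho_k$.

Let $h=y'-y$, $f_s=\varrho_k(y+sh-\cL)$ and $z_s=\int f_s\,d\mu\ge z$ for $s\in[0,1]$. Let $\Phi$ be $1$-Lipschitz with $\Phi(0)=0$, and put $\phi=\Phi\circ\cS_t$, so that $|\phi|\le BF$. The function $m(s)=z_s^{-1}\int\phi f_s\,d\mu$ is Lipschitz. By Fubini's theorem, for a.e.\ $s$,
\[
|m'(s)|=\frac1{z_s}\Big|\int(\phi-m(s))\,\partial_sf_s\,d\mu\Big|
\le|h|\,\frac{\omega(z_s)}{z_s}\int(BF+|m(s)|)\,\frac{\omega(f_s)}{\omega(z_s)}\,d\mu .
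\]
Both $f_s/z_s$ and $\omega(f_s)/\omega(z_s)$ are admissible in the definition of $Q(z)$. For the second function, the integral is at most $1$ by Jensen's inequality, and $\omega(1)/\omega(z_s)\le1/z_s$ by concavity. Hence $|m(s)|\le BQ(z)$, and the last integral is at most $2BQ(z)$. Since $\omega(s)/s$ is non-increasing, integration in $s$ proves \eqref{eq:all}.

In the log-smooth case, \eqref{eq:V} gives $Z\ge z:=\frac12e^{-(R+R_0)^2/2}$ on the ball of radius $R$. Both $1+2\log(1/z)$ and $\log(2/z)$ are at most $(R+R_0+2)^2$. This proves \eqref{eq:poly}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
(1) Let $\kappa=\sqrt{2\log(1/z)}>1$. As $\mu$ is non-atomic, there is a Borel set $A$ with $\mu(A)=z$ and $\int_AF\,d\mu=zQ(z)$. Put $\cS_t(\bu)=\bu\,1_A(\bu)$. Let $\cG_1$ be $0$ on the zero trajectory and $\kappa$ otherwise, so that $\cL=\kappa1_A$ a.s. Then $Z(\kappa)=z+(1-z)z>z$. The posterior mass $\pi(y)$ of $A$ has odds $\frac z{1-z}e^{\kappa y-\kappa^2/2}$. Thus $\pi(\kappa)\in[\frac12,\frac23]$, and $\pi'=\kappa\pi(1-\pi)\ge2\kappa/9$ at $y=\kappa$. Since $\int\|u\|\,d\nu_t^y=\pi(y)Q(z)$, we get $\Lambda_t(\kappa)\ge\frac29\kappa Q(z)$. Finally, $\omega(z)/z=\sqrt{1+\kappa^2}\le\sqrt2\,\kappa$ and $9\sqrt2<13$.

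(2) Let $a_j=e^{-j^2/2}$, and take
\[
\rho(x)\propto e^{-x^2/2}+\sum_{j\ge2}\big(a_j-|x-j-a_j|\big)_+ .
\]
The bumps have disjoint supports, so $\rho$ has the stated properties. Let $X=\R$, $\cS_t=\mathrm{id}$, $\mu=\frac12(\delta_0+\delta_1)$ and $\cL(\bu)=2R\bu$. At $y=R$ we have $Z=a_R$, and both atoms have posterior mass $\frac12$. The right derivative of the log-odds $\log(\rho(y)/\rho(y-2R))$ there is $1/a_R-2R$. The claim follows.

(3) For every $\varepsilon>0$, there are arbitrarily large $r$ with $\mu(F\ge r)\ge2e^{-\varepsilon r^2}$. We can therefore choose $r_j>0$ inductively so that, with $x_j=r_j/j$ and $A_j=\{r_j\le F<r_{j+1}\}$,
\[
x_{j+1}\ge2x_j,\qquad\mu(A_j)\ge e^{-x_j^2/8}.
\]
Let $\cL=x_j$ on $A_j$, and $\cL=0$ on $\{F<r_1\}$. Off $A_j$ we have $|\cL-x_j|\ge x_j/2$. Hence $A_j$ has posterior mass at least $\frac12$ at the datum $x_j$, and $\int\|u\|\,d\nu_t^{x_j}\ge jx_j/2$. Letting $j\to\infty$ gives $K_t(y)=\infty$.
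\end{proof}

\subsection{The covariance of the score}
In this subsection and the next, the noise is log-smooth. We identify $y$, $\cL$ and $\eta$ with their first $k$ blocks, which have dimension $kd\le n$. We write $\av{\cdot}$ for the integral against $\mu_k^y$, and we set
\[
\xi=\nabla V_k(y-\cL),\qquad
G(y)=\av{\xi\otimes\xi}-\av\xi\otimes\av\xi,\qquad
g(y)=\|G(y)\|_{\mathrm{op}} .
\]
At $y=Y$, the bracket is the conditional expectation given $Y_1,\dots,Y_k$, and $\xi=\nabla V_k(\eta)$. Let $\rho_k\propto e^{-V_k}$ be the density of $\eta$, and put $q_0=\Delta\rho_k/\rho_k=|\nabla V_k|^2-\Delta V_k$.

The obvious bound $g\le\av{|\xi|^2}$ is of order $n$. The following lemma gains a power of $n$, for every prior and every observable.

\begin{lemma}\label{lem:cov}
We have
\[
\E e^{|\xi|^2/4}\le2^{n/2},\qquad \E q_0(\eta)^2\le2n,\qquad \|g(Y)\|_{L^2(\Prob)}\le3n^{3/4}.
\]
\end{lemma}

\begin{proof}
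By Taylor's formula, $\rho_k(x-w)\ge\rho_k(x)\exp(w\cdot\nabla V_k(x)-|w|^2/2)$. Integrating in $x$ gives $\E e^{w\cdot\xi}\le e^{|w|^2/2}$. In particular,
\begin{equation}\label{eq:fisher}
\E(w\cdot\xi)^2\le|w|^2,\qquad \E|\xi|^2\le n .
\end{equation}
Averaging the exponential bound over $w\sim\mathcal N(0,\frac12I)$ proves the first claim.

Lemma \ref{lem:bochner}, applied to $\rho_k$, gives the second claim:
\[
\E q_0^2=\E\|\nabla^2V_k\|_\HS^2+\E\,\xi\cdot(\nabla^2V_k)\xi\le2n .
\]
Since $|\xi|^2=q_0+\Delta V_k$, it follows that $\||\xi|^2\|_{L^2(\Prob)}\le n+\sqrt{2n}$.

Let $p(y)=\int\rho_k(y-\cL)\,d\mu$ be the density of $Y$. By \eqref{eq:V}, the first two derivatives of $\rho_k$ are bounded. Thus $p\in C^2$, and
\[
v:=\nabla\log p=-\av\xi,\qquad
H:=\nabla^2\log p=G-\av{\nabla^2V_k},\qquad
q:=\Delta p/p=\av{q_0}.
\]
All moments of $v(Y)$ and $H(Y)$ are finite, by Jensen's inequality and the first claim. Lemma \ref{lem:bochner} and the Cauchy--Schwarz and Jensen inequalities now give
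\[
\E\|H\|_\HS^2=\E q^2-\tfrac12\E\big[q|v|^2\big]
\le2n+\tfrac12\sqrt{2n}\,\big(n+\sqrt{2n}\big)\le4n^{3/2}.
\]
The last claim follows, because $g\le\|H\|_\HS+1$.
\end{proof}

\subsection{Stability for data generated by the model}\label{sec:pfmain}
We first prove a deterministic estimate. Small perturbations are controlled by $g$, and large ones by the tails of the posterior.

\begin{lemma}\label{lem:det}
Fix $y$. Let $a,b\ge1$ satisfy $\av{e^{(F/M)^\alpha}}\le e^a$ and $\av{e^{|\xi|^2/4}}\le e^b$. If $\alpha=\infty$, assume $F\le M$ and take $a=1$. Then, for every $\theta_0\in[1,b]$,
\begin{equation}\label{eq:det}
K_t(y)\le9BM\sqrt a\,\Big(\sqrt b\;\theta_0^{1/\alpha-1}+e^{10\theta_0}\big(1+\sqrt{g(y)}\,\big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Norms $\|\cdot\|_p$ refer to $\mu_k^y$. Let $h\ne0$ consist of the first $k$ blocks of $y'-y$, and put
\[
D=\frac{d\mu_k^{y+h}}{d\mu_k^y},\qquad\theta=|h|\sqrt b,\qquad\beta=4\theta+5|h|^2 .
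\]
By \eqref{eq:W1}, it suffices to bound $\av{F|D-1|}/|h|$.

\emph{Step 1: the density $D$.} Jensen's inequality gives $\av{|\xi|^2}\le4b$. For $\lambda>0$ and $s\ge1$, we have $\lambda|\xi|\le s\lambda^2+|\xi|^2/(4s)$, and hence $\av{e^{\lambda|\xi|}}\le e^{s\lambda^2+b/s}$. Taking $s=\max\{1,\sqrt b/\lambda\}$ yields
\begin{equation}\label{eq:mgf}
\av{e^{\lambda|\xi|}}\le e^{2\lambda\sqrt b+\lambda^2}.
\end{equation}
We have $D=e^W/\av{e^W}$, where
\[
W=V_k(y-\cL)-V_k(y+h-\cL)+h\cdot\av\xi,\qquad
\big|W+h\cdot(\xi-\av\xi)\big|\le\tfrac12|h|^2 .
\]
In particular, $|W|\le|h||\xi|+2\theta+\frac12|h|^2$. By Jensen's inequality, the definition of $g$, and \eqref{eq:mgf} with $\lambda=4|h|$, we obtain respectively
\[
\av{e^W}\ge e^{-|h|^2/2},\qquad
\|W\|_2\le|h|\sqrt g+\tfrac12|h|^2,\qquad
\|e^{|W|}\|_4\le e^{\beta-|h|^2/2}.
\]
It follows that $\|D\|_2\le e^\beta$.

\emph{Step 2: two bounds.} Write $D-1=\big((e^W-1)-\av{e^W-1}\big)/\av{e^W}$, and use $|e^W-1|\le|W|e^{|W|}$. H\"older's inequality with exponents $4,2,4$ gives
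\begin{equation}\label{eq:small}
\av{F|D-1|}\le2e^\beta\|F\|_4\big(\sqrt g+\tfrac12|h|\big)|h|.
\end{equation}
Here $\|F\|_4\le2M\sqrt a$. Indeed, for $\alpha<\infty$ the variable $x=(F/M)^\alpha$ satisfies $\mu_k^y(x>a+s)\le e^{-s}$. Hence $\|x\|_2\le3a$, and $\|F/M\|_4\le\|x\|_2^{1/\alpha}\le\sqrt{3a}$.

Next, the Jensen and Cauchy--Schwarz inequalities give
\[
\exp\big(\tfrac12(\av{FD}/M)^\alpha\big)\le\av{De^{x/2}}\le e^{\beta+a/2}.
\]
The same holds with $1$ in place of $D$. Therefore
\begin{equation}\label{eq:large}
\av{F|D-1|}\le\av{FD}+\av F\le2M(a+2\beta)^{1/\alpha}.
\end{equation}
For $\alpha=\infty$, this and the bound on $\|F\|_4$ are immediate.

\emph{Step 3: three ranges.} If $\theta\le b$, then $|h|^2\le\theta$ and $\beta\le9\theta$. For $\theta\le\theta_0$, inequality \eqref{eq:small} therefore gives
\begin{equation}\label{eq:range1}
\av{F|D-1|}/|h|\le4M\sqrt a\,e^{10\theta_0}(1+\sqrt g).
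\end{equation}
For $\theta_0\le\theta\le b$, inequality \eqref{eq:large} bounds the same ratio by
\[
2M(19a\theta)^{1/\alpha}\sqrt b/\theta\le9M\sqrt{ab}\;\theta_0^{1/\alpha-1}.
\]
For $\theta\ge b$, we have $|h|\ge1$ and $\beta\le9|h|^2$. Since $\alpha\ge2$, inequality \eqref{eq:large} then bounds the ratio by $9M\sqrt a$. These three bounds imply \eqref{eq:det}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:all}, the map $y\mapsto\nu_t^y$ is continuous, so $K_t$ and $\Lambda_t$ are measurable. Let $\mathcal F_k=\sigma(Y_1,\dots,Y_k)$, and define
\begin{align*}
a&=\max\Big\{1,\ \log\max_{0\le k\le N}\E\big[e^{(F/M)^\alpha}\,\big|\,\mathcal F_k\big]\Big\},\\
b&=\max\Big\{n,\ \log\max_{0\le k\le N}\E\big[e^{|\nabla V_N(\eta)|^2/4}\,\big|\,\mathcal F_k\big]\Big\},
\end{align*}
with $a=1$ if $\alpha=\infty$. Since $|\nabla V_k|\le|\nabla V_N|$, these variables satisfy the hypotheses of Lemma \ref{lem:det} at $y=Y$, for all $k$ at once. Doob's maximal inequality, \eqref{eq:P} and Lemma \ref{lem:cov} give
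\[
\Prob(a>1+s)\le e^{-s},\qquad\Prob(b>n+s)\le e^{-n/2-s}\qquad(s\ge0).
\]
Hence $\|a\|_{L^2(\Prob)}\le C$ and $\|b\|_{L^2(\Prob)}\le Cn$.

Take $\theta_0=1$ in \eqref{eq:det}, and use $g\le\av{|\xi|^2}\le4b$. This gives the measurable bound $\sup_tK_t(Y)\le CBM\sqrt{ab}$, which proves \eqref{eq:mainsup}.

Now take $\theta_0=\max\{1,\frac1{160}\log n\}$. Then $\theta_0\ge c\log(en)$ and $e^{10\theta_0}\le Cn^{1/16}$. By Lemma \ref{lem:cov}, $\E[a\,g(Y)]\le Cn^{3/4}$. Thus \eqref{eq:det} gives
\[
\|K_t(Y)\|_{L^2(\Prob)}\le CBM\Big(\sqrt n\,(\log en)^{1/\alpha-1}+n^{7/16}\Big).
\]
The second term is absorbed by the first, which proves \eqref{eq:main}. The statement about $d_T$ follows from Minkowski's integral inequality.
\end{proof}

\begin{remark}[The critical radius]\label{rem:radius}
With probability at least $1-e^{-n/2}$ we have $b=n$. On this event, \eqref{eq:range1} applies to every $y'$ with $|y'-Y|\le\log n/(160\sqrt n)$. Restricted to this event, the supremum of $W_1(\nu_t^Y,\nu_t^{y'})$ over these $y'$ thus has mean at most $CBMn^{-1/16}\log n$. By Theorem \ref{thm:lower}(1), a larger multiple of the same radius can move the filter by at least $\frac12$.
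\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
By \eqref{eq:V}, $\av{e^{|\xi|^2/4}}\le1/Z_k(y)<\infty$ at every $y$. Letting $h\to0$ in \eqref{eq:small} gives $\Lambda_t(y)\le2BM\sqrt{g(y)}$. The first bound now follows from Lemma \ref{lem:cov}.

For the second, assume $\Phi(0)=0$, so that $\phi=\Phi\circ\cS_t$ satisfies $|\phi|\le BM$. Put $p_1(y)=\int\phi\,\rho_k(y-\cL)\,d\mu$. Then $m=m_t=p_1/p$, and
\[
\dv\big(2m\nabla p_1-m^2\nabla p\big)=2p|\nabla m|^2+2m\Delta p_1-m^2\Delta p .
\]
By Lemma \ref{lem:cov}, $\|\Delta p\|_{L^1}\le\sqrt{2n}$ and $\|\Delta p_1\|_{L^1}\le BM\sqrt{2n}$. Moreover, $|\nabla m|\le2BM\av{|\xi|}$. The vector field and its divergence are therefore integrable, and the divergence integrates to zero. This gives $2\,\E|\nabla m(Y)|^2\le3B^2M^2\sqrt{2n}$.
\end{proof}

\subsection{Lower bounds}\label{sec:pflower}
For $r\ge1$ and a \emph{word} $\sigma\in\{\pm1\}^{\mathbb N}$, put
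\[
\bu(r,\sigma)=r\exp\Big(2\pi\mathrm i\sum_{j\ge1}(1-\sigma_j)4^{-j}\Big).
\]
The map $\Psi$ preserves $r$ and shifts $\sigma$. The argument of $\bu(r,\sigma)$ lies in $[0,\pi/3]$ if $\sigma_1=1$, and in $[\pi,4\pi/3]$ if $\sigma_1=-1$. Hence $\cL_j(\bu(r,\sigma))=\sigma_j$, and $m_t(y)$ is the posterior mean of $r$. For any prior on such points, the $|Y_j|$ are i.i.d., with $\Prob(|Y_j|\le2)>\frac34$.

Let $\mu_0$ be the law of $\bu(1,\sigma)$ for a uniformly random word, and let $P_0$ be the corresponding law of the data. The likelihood of a word relative to $P_0$ is
\begin{equation}\label{eq:ell}
\ell_k(\sigma,y)=\prod_{j\le k}\frac{e^{\sigma_jy_j}}{\cosh y_j}\le2^k,\qquad
\partial_{y_j}\log\ell_k=\sigma_j-\tanh y_j\quad(j\le k).
\end{equation}
For fixed $y$, the mean of $\ell_k$ over a uniform word is $1$. For fixed $\sigma$, the sequence $\ell_k(\sigma,Y)$ is a $P_0$-martingale of mean $1$.

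The idea for part (1) is to add to $\mu_0$ a list of words. For typical data the whole list has negligible posterior mass, but some word in it has mass at least a negative power of $N$. A perturbation of size $C\log N/\sqrt N$ then makes the list dominant.

\begin{proof}[Proof of Theorem \ref{thm:lower}(1)]
For $i\ge3$, let $w_i=w_*/(i\log^3i)$, with $w_*$ chosen so that $\sum_iw_i=1$. Let $r_i=2+(\log\log i)^{1/\alpha}$. For words $\sigma^i$ to be chosen, set
\[
\mu=(1-\delta)\mu_0+\delta\sum_{i\ge3}w_i\,\delta_{\bu(r_i,\sigma^i)} .
\]
If $\alpha=\infty$, then $F\le3$. Otherwise $e^{(r_i/3)^\alpha}\le\max\{e,\log i\}$, so $\int e^{(F/3)^\alpha}d\mu\le C$. By Jensen's inequality, \eqref{eq:P} holds with an absolute $M$.

\emph{Step 1: choice of the words.} Let the $\sigma^i$ be independent and uniform, and let $Y\sim P_0$ be independent of them. Put $\gamma=\E\sqrt{\ell_1(\sigma^3,Y)}$. Then $\gamma<1$, by strict concavity of the square root. We claim that almost surely, for all large $N$:
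\begin{enumerate}
\item[(a)] some $i\in[3,N2^N]$ has $\ell_N(\sigma^i,Y)\ge i/N$;
\item[(b)] $\ell_N(\sigma^i,Y)\le\gamma^N$ for all $3\le i\le e^{\sqrt N}$;
\item[(c)] $|Y_j|\le2$ for at least $N/2$ indices $j\le N$.
\end{enumerate}
Given $Y$, and with $\sigma$ a uniform word, the probability that (a) fails is at most
\[
\exp\Big(-\sum_{i=3}^{N2^N}\Prob_\sigma(N\ell_N\ge i)\Big)
\le\exp\big(2-\E_\sigma\lfloor N\ell_N\rfloor\big)\le e^{3-N}.
\]
Since $\E\sqrt{\ell_N}=\gamma^N$, the probability that (b) fails is at most $e^{\sqrt N}\gamma^{N/2}$. The Borel--Cantelli lemma proves (a) and (b), and the law of large numbers proves (c). We also have, almost surely,
\begin{equation}\label{eq:vanish}
\sum_{i\ge3}w_ir_i\,\ell_N(\sigma^i,Y)\longrightarrow0\qquad(N\to\infty).
\end{equation}
Indeed, each term tends to zero by (b). Given the words, the sum over $i>i_0$ is a non-negative martingale of mean $\sum_{i>i_0}w_ir_i$. By Doob's inequality, its supremum over $N$ tends to zero in probability as $i_0\to\infty$.

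By Fubini's theorem, we may fix the words so that these statements hold $P_0$-almost surely. Under the prior $\mu$, they then hold with probability at least $1-\delta$.

\emph{Step 2: the perturbation.} Take $i$ as in (a). By (b), $i>e^{\sqrt N}$ for large $N$. Let $\lambda=(1-\tanh3)/2$, and put
\[
\varepsilon=\frac{5\log N}{\lambda N},\qquad y'_j=Y_j+\varepsilon\sigma^i_j\quad(j\le N).
\]
Then $|y'-Y|=5\log N/(\lambda\sqrt N)$, and $\varepsilon\le1$ for large $N$. By \eqref{eq:ell} and (c),
\[
\log\frac{\ell_N(\sigma^i,y')}{\ell_N(\sigma^i,Y)}
=\sum_{j\le N}\int_0^\varepsilon\big(1-\tanh(\sigma^i_jY_j+s)\big)\,ds
\ge\lambda N\varepsilon=5\log N .
\]
Consequently, $w_i\ell_N(\sigma^i,y')\ge w_*N^4/\log^3(N2^N)\to\infty$. On the other hand, for $i'\le e^{\sqrt N}$, \eqref{eq:ell} and (b) give $\ell_N(\sigma^{i'},y')\le\gamma^Ne^{2N\varepsilon}\to0$.

The posterior at $y'$ therefore gives mass $1-o(1)$ to atoms of index greater than $e^{\sqrt N}$. These have radius at least $2+(\frac12\log N)^{1/\alpha}$. By \eqref{eq:vanish}, the posterior mean of the radius at $Y$ tends to $1$. Hence, for large $N$ and all $t\in[N,2N]$,
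\[
W_1(\nu_t^Y,\nu_t^{y'})\ge m_t(y')-m_t(Y)\ge\tfrac12(\log N)^{1/\alpha}.\qedhere
\]
\end{proof}

For part (2), we look at the moment when the filter begins to recognize the true word.

\begin{proof}[Proof of Theorem \ref{thm:lower}(2)]
Let $I_0=\E[1+\eta_1-\log\cosh(1+\eta_1)]$. This is the relative entropy of $\mathcal N(1,1)$ with respect to $\frac12\mathcal N(1,1)+\frac12\mathcal N(-1,1)$, so $I_0>0$. Put $J=\lceil e^{I_0N/2}\rceil$ and
\[
\mu=\frac12\mu_0+\frac1{2J}\sum_{i=1}^J\delta_{\bu(2,\sigma^i)},\qquad
O_k(y)=\frac1J\sum_{i=1}^J\ell_k(\sigma^i,y).
\]
Then $m_k=1+O_k/(1+O_k)$, and $\nabla m_k=\nabla O_k/(1+O_k)^2$.

Choose the words independently and uniformly. With probability $\frac12$, the true state is one of the $J$ atoms. We condition on this event, and assume by symmetry that it is the first atom. Then $\log\ell_k(\sigma^1,Y)$ is a random walk whose increments have mean $I_0$, have finite variance, and are less than $\log2$. Let $\tau$ be the first $k$ with $\ell_k(\sigma^1,Y)\ge J$. Then
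\[
J\le\ell_\tau(\sigma^1,Y)\le2J .
\]
By Kolmogorov's maximal inequality and the law of large numbers, the following two statements hold together with probability at least $0.85$ for large $N$: we have $|\tau-N/2|\le C\sqrt N$, and $|Y_j|\le2$ for at least $N/8$ indices $j\le N/4$.

Now condition also on $(\sigma^1,Y)$. This fixes $\tau$ and the unit vector $e=\tau^{-1/2}(\sigma^1_1,\dots,\sigma^1_\tau)$, and it leaves the other words uniform. Under the uniform law weighted by $\ell_\tau(\cdot,Y)$, the letters $\sigma_j$, $j\le\tau$, are independent, with means $\tanh Y_j$ and variances at most $1$. By \eqref{eq:ell}, both
\[
\frac1J\sum_{i\ge2}\ell_\tau(\sigma^i,Y)\qquad\text{and}\qquad
\frac1J\sum_{i\ge2}|\partial_e\ell_\tau(\sigma^i,Y)|
\]
therefore have conditional mean at most $1$. Both are at most $10$ with conditional probability at least $0.8$. In that case $O_\tau(Y)\le12$, and
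\[
\partial_eO_\tau(Y)\ge\frac1{\sqrt\tau}\sum_{j\le\tau}\big(1-\tanh(\sigma^1_jY_j)\big)-10
\ge\frac{1-\tanh2}{8}\sqrt N-10 .
\]
Thus, with probability at least $\frac12\cdot0.85\cdot0.8>\frac13$, some $k$ with $|k-N/2|\le C\sqrt N$ has $|\nabla m_k(Y)|\ge c\sqrt N$. Fix words for which this event has probability at least $\frac13$. This proves the first claim. There are only $O(\sqrt N)$ such values of $k$, so a union bound proves the second.
\end{proof}

\section{Discussion}\label{sec:discussion}

The exponential constant in \eqref{eq:LMW} can be replaced by a polynomial one, but not by one independent of the number of measurements. For Gaussian noise and priors of bounded support, the picture is as follows.
\begin{itemize}
\item \textbf{(Arbitrary data)} The optimal constant is of order $\sqrt{\log(e/Z)}$, rather than $1/Z$ (Theorem \ref{thm:all} and Proposition \ref{prop:sharp}).
\item \textbf{(Typical data)} The optimal constant is of order $\sqrt n/\log n$ at a fixed time and in the metric $d_T$. It is of order $\sqrt n$ uniformly in time (Theorems \ref{thm:main} and \ref{thm:lower}).
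\item \textbf{(Critical radius)} At a fixed time, perturbations smaller than $c\log n/\sqrt n$ have a vanishing effect, while perturbations of size $C\log n/\sqrt n$ can change the filter by order one (Remark \ref{rem:radius}).
\end{itemize}

The growth in $n$ arises only because the perturbation may depend on the data. For a fixed $h$, the usual comparison of normalized densities, together with \eqref{eq:W1} and \eqref{eq:fisher}, gives
\[
\E\,W_1(\nu_t^Y,\nu_t^{Y+h})\le2BM\,\|\rho_k(\cdot+h)-\rho_k\|_{L^1}\le2BM|h|.
\]

Our bounds are optimal over the class of models considered, and a particular system may be much more stable. Theorems \ref{thm:main} and \ref{thm:slope} require log-smooth noise and data drawn from the model. In other cases, Theorem \ref{thm:all} applies. We have not determined the best absolute constants. Finally, the order $n^{3/8}$ of the slope is optimal in $L^4(\Prob)$, but we do not know the optimal order of its median.

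\appendix
\section{Mathematical complements}

The following integrated form of Bochner's identity is classical. We prove it under the integrability available above. We use the fact that if a $C^1$ vector field and its divergence are integrable, then the divergence has integral zero. This follows by inserting cutoff functions.

\begin{lemma}\label{lem:bochner}
Let $p>0$ be a $C^2$ probability density on a Euclidean space, and let $\E$ denote integration against $p$. Put $v=\nabla\log p$, $H=\nabla^2\log p$ and $q=\Delta p/p=\tr H+|v|^2$. If $\E(|v|^4+\|H\|_\HS^2)<\infty$, then
\[
\E\|H\|_\HS^2=\E q^2+\E[v\cdot Hv]=\E q^2-\tfrac12\E\big[q|v|^2\big].
\]
\end{lemma}

\begin{proof}
Integrating $\dv(p|v|^2v)=p\,(q|v|^2+2\,v\cdot Hv)$ gives $\E[q|v|^2]=-2\,\E[v\cdot Hv]$. Next,
\[
\nabla^2\sqrt p=\tfrac12\sqrt p\,\big(H+\tfrac12v\otimes v\big),
\]
so $\sqrt p$ belongs to the Sobolev space $H^2$. By Plancherel's theorem, $\int\|\nabla^2\sqrt p\|_\HS^2=\int(\Delta\sqrt p)^2$. Expanding both sides and cancelling the terms in $|v|^4$ gives
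\[
\E\big[\|H\|_\HS^2+v\cdot Hv\big]=\E[q\tr H]=\E q^2-\E\big[q|v|^2\big].
\]
The two identities together prove the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Chatterjee}
S.~Chatterjee, \emph{Absence of replica symmetry breaking in the random field Ising model}, Comm. Math. Phys., 337 (2015), pp.~93--102.

\bibitem{CL}
N.~Cvetkovi\'c and H.~C. Lie, \emph{Upper and lower bounds for local Lipschitz stability of Bayesian posteriors}, arXiv:2505.23541.

\bibitem{DM}
E.~Dolera and E.~Mainini, \emph{Lipschitz continuity of probability kernels in the optimal transport framework}, arXiv:2010.08380.

\bibitem{GHHH}
A.~Garbuno-Inigo, T.~Helin, F.~Hoffmann, and B.~Hosseini, \emph{Bayesian posterior perturbation analysis with integral probability metrics}, arXiv:2303.01512.

\bibitem{JZ}
W.~Jiang and C.-H. Zhang, \emph{General maximum likelihood empirical Bayes estimation of normal means}, Ann. Statist., 37 (2009), pp.~1647--1684.

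\bibitem{LMW}
S.~Lanthaler, S.~Mishra, and F.~Weber, \emph{On Bayesian data assimilation for PDEs with ill-posed forward problems}, arXiv:2107.07593.

\bibitem{Latz}
J.~Latz, \emph{On the well-posedness of Bayesian inverse problems}, SIAM/ASA J. Uncertain. Quantif., 8 (2020), pp.~451--482.

\bibitem{LEG}
C.~T. Li and A.~El~Gamal, \emph{Strong functional representation lemma and applications to coding theorems}, IEEE Trans. Inform. Theory, 64 (2018), pp.~6967--6978.

\bibitem{Shannon}
C.~E. Shannon, \emph{A mathematical theory of communication}, Bell System Tech. J., 27 (1948), pp.~379--423, 623--656.

\bibitem{Sprungk}
B.~Sprungk, \emph{On the local Lipschitz stability of Bayesian inverse problems}, Inverse Problems, 36 (2020), 055015.

\bibitem{Stuart}
A.~M. Stuart, \emph{Inverse problems: a Bayesian perspective}, Acta Numer., 19 (2010), pp.~451--559.

\bibitem{Villani}
C.~Villani, \emph{A short proof of the ``concavity of entropy power''}, IEEE Trans. Inform. Theory, 46 (2000), pp.~1695--1696.

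\bibitem{WG}
L.~Wang and A.~A. Gorodetsky, \emph{A global Lipschitz stability perspective for understanding approximate approaches in Bayesian sequential learning}, arXiv:2507.20379.

\end{thebibliography}

\end{document}
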